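# A short proof of one-quarter non-vanishing for newforms of prime power level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balkanova and Frolenkov proved that, in harmonic measure, asymptotically at least a quarter of the newforms of fixed weight and level $p^\nu$, $\nu\ge2$, have non-zero central $L$-value. We give a short proof that treats all even weights, all $p$ and all $\nu\geq 2$ at once. The off-diagonal terms of both mollified moments are handled by one elementary bilinear estimate. The main terms are computed prime by prime.

## 1. Introduction

Fix an integer $k\ge1$, and let $N=p^\nu$ with $p$ prime and $\nu\ge2$. Let $H^*_{2k}(N)$ be the set of primitive newforms
$$f(z)=\sum_{n\ge1}\lambda_f(n)n^{k-1/2}e(nz)$$
of weight $2k$ on $\Gamma_0(N)$, and put $L_f(s)=\sum\lambda_f(n)n^{-s}$. We write the harmonic sum as
$$\mathbb E[\alpha_f]=\sum_{f\in H^*_{2k}(N)}\frac{\Gamma(2k-1)}{(4\pi)^{2k-1}\langle f,f\rangle_N}\,\alpha_f,\qquad 
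\langle f,f\rangle_N=\int_{\Gamma_0(N)\backslash\mathbb H}|f|^2y^{2k}\frac{dx\,dy}{y^2}.$$
Set
$$\rho=1-\frac1p,\qquad \theta=\begin{cases}1/p,&\nu\ge3,\\ 1/(p-p^{-1}),&\nu=2,\end{cases}\qquad w=1-\theta .$$
The total mass is $\mathbb E[1]=w+o(1)$, by Lemma 1 below.

**Theorem.** *For every $\varepsilon>0$ there is $N_0(k,\varepsilon)$ such that, for all $N=p^\nu\ge N_0$ with $\nu\ge2$,*
$$\mathbb E\big[\mathbf 1_{L_f(1/2)\ne0}\big]\ \ge\ \frac w4-\varepsilon .$$

For $p$ fixed and $\nu\to\infty$ we have $w=\phi(N)/N$. For $\nu\ge2$ fixed and $p\to\infty$ we have $w\to1$. So the theorem contains both assertions of [BF1, Theorem 1.1].

### Previous results

Following work of Duke [Du], VanderKam [Va] and Kowalski–Michel [KM] at prime level, Iwaniec and Sarnak [IS] obtained the proportion $1/4$ for squarefree $N$ with $\phi(N)\sim N$. At prime level, $1/4$ is also obtained in [KMV] and, over totally real fields, in [Tr] and [WYZ].

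For fixed $p$ and $\nu\to\infty$, Rouymi [R2] obtained $\rho/6$ with a mollifier of length almost $N^{1/4}$. Balkanova and Frolenkov [BF1] reached length almost $N^{1/2}$, and hence the constant $1/4$, in both limits. To my knowledge this is still the best result for these levels, and theirs is the only proof. It rests on three separate asymptotic formulas for twisted moments:

- the second moment [BF2], obtained by analytic continuation and estimates for Bessel integrals and ${}_2F_1$, with a further argument needed in weight 2;
- the first moment in weight at least 4 [BF1], obtained from the Lerch zeta function and estimates for ${}_1F_1$;
- the first moment in weight 2, due to Bettin [Be].

Both [BF1] and [BF2] treat $\nu=2$ separately. The evaluation of the mollified main terms is quoted from [R2].

### What is new

The contribution is the proof. It uses none of these moment formulas and no result of [R2]. There are two simplifications.

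1. **The mollifier is never split into individual twists.** The values $L_f(1/2)$ and $L_f(1/2)^2$ are linear forms in the $\lambda_f(n)$ of length about $N$. If the mollifier $M$ has length $N^{1/2-\delta}$, then $M$ and $M^2$ are linear forms of length at most $N^{1-2\delta}$. For these lengths the off-diagonal terms are negligible for *arbitrary* coefficients (Lemma 1). So no Poisson or Voronoi summation, and no functional equation playing their role, is applied to the Kloosterman terms.

2. **The main terms are finite identities.** We write $M$ as a sum of products over primes that are orthogonal for the second moment (Lemma 3). After that, the inequality $\sum_{j\le t}1/j\ge\log t$ replaces all asymptotic evaluation of sums of multiplicative functions.

The tools are classical. Lemma 1 is an unbalanced version of the large sieve for cusp forms and is proved by the same method ([DI], [DFI], [IK, Ch. 7]). A long approximate functional equation for the first moment is used in [Du] and [Be], and we treat very large moduli as in [Be]. The mollifier is that of [R2] and [BF1], rewritten. The diagonalisation behind it goes back to Selberg and to [KM].

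**Conventions.** The letters $d,l,m,n,r$ denote positive integers **coprime to $p$**, and $q$ denotes a prime different from $p$. We write $\tau$ for the divisor function and $\eta$ for an arbitrarily small positive number. Implied constants may depend on $k,\eta,\delta$, but never on $p$ or $\nu$. The same holds for $o(1)$, which refers to $N\to\infty$.

## 2. Standard facts

Apart from (3), the following facts are textbook material; see [IK] and [AL].

**Hecke relations.** The $\lambda_f(n)$ are real and satisfy the trivial bound $|\lambda_f(n)|\le\tau(n)\sqrt n$. Since $p^2\mid N$, the function $\lambda_f$ vanishes on multiples of $p$. Moreover
$$\lambda_f(m)\lambda_f(n)=\sum_{d\mid(m,n)}\lambda_f(mn/d^2).\tag{1}$$

**Functional equation.** Put $\gamma(s)=(2\pi)^{-s}\Gamma(k+s)/\Gamma(k)$. The function $\Lambda_f(s)=N^{s/2}\gamma(s)L_f(\tfrac12+s)$ is entire, decays rapidly in vertical strips, and satisfies $\Lambda_f(-s)=\pm\Lambda_f(s)$.

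**Petersson's formula.** Let $g$ run over an orthogonal basis of the space $\mathcal S(Q)$ of cusp forms of weight $2k$ on $\Gamma_0(Q)$, with Fourier coefficients $a_g$. Then
$$\begin{aligned}\Delta_Q(m,n)&:=\frac{\Gamma(2k-1)}{(4\pi\sqrt{mn})^{2k-1}}\sum_g\frac{\overline{a_g(m)}a_g(n)}{\langle g,g\rangle_Q}\\
&=\mathbf 1_{m=n}+2\pi(-1)^k\sum_{Q\mid c}\frac{S(m,n;c)}cJ_{2k-1}\Big(\frac{4\pi\sqrt{mn}}c\Big).\end{aligned}\tag{2}$$
Removing the oldforms gives Rouymi's identity [R1, Remark 4]:
$$\mathbb E[\lambda_f(m)\lambda_f(n)]=\Delta_N(m,n)-\theta\,\Delta_{N/p}(m,n).\tag{3}$$
For completeness, the appendix gives a short proof of (3).

**Kloosterman sums and Bessel functions.** Weil's bound is $|S(m,n;c)|\le\tau(c)(m,n,c)^{1/2}c^{1/2}$. For $x>0$ we have $J_{2k-1}(x)\ll x$ and
$$J_{2k-1}(2x)=\frac1{2\pi i}\int_{(\sigma)}\frac{\Gamma(k-\frac12-s)}{\Gamma(k+\frac12+s)}\,x^{2s}\,ds\qquad(0<\sigma<\tfrac12).\tag{4}$$
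By Stirling's formula the gamma quotient is $\ll_\sigma(1+|s|)^{-1-2\sigma}$, so this integral converges absolutely.

## 3. Orthogonality

**Lemma 1.** *Let $1\le X\le Y\le N^2$. For any complex sequences $(a_m)_{m\le X}$ and $(b_n)_{n\le Y}$, with $\ell^2$-norms $\|a\|$ and $\|b\|$,*
$$\mathbb E\Big[\sum_{m\le X}a_m\lambda_f(m)\sum_{n\le Y}b_n\lambda_f(n)\Big]=w\sum_{m\le X}a_mb_m+O\Big(\frac{X^{1/4}Y^{3/4}}{N^{1-\eta}}\|a\|\|b\|\Big).$$

*Proof.* For any modulus $c$, orthogonality of additive characters and Cauchy–Schwarz give
$$\sum_{x\bmod c}\Big|\sum_m a_me\Big(\frac{mx}c\Big)\Big|^2=c\sum_{h\bmod c}\Big|\sum_{m\equiv h\ (c)}a_m\Big|^2\le(c+X)\|a\|^2 .$$
Opening the Kloosterman sum and applying Cauchy–Schwarz again, we get
$$\Big|\sum_{m,n}a_mb_nS(m,n;c)\Big|\le(c+X)^{1/2}(c+Y)^{1/2}\|a\|\|b\|.\tag{5}$$

Now normalise $\|a\|=\|b\|=1$, and put
$$B_c=\sum_{m,n}a_mb_n\frac{S(m,n;c)}cJ_{2k-1}\Big(\frac{4\pi\sqrt{mn}}c\Big).$$
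Insert (4), and apply (5) to the sequences $a_mm^s$ and $b_nn^s$. For each $0<\sigma<\frac12$ this gives
$$B_c\ll_\sigma\Big(\frac{XY}{c^2}\Big)^{\sigma}\Big(1+\frac Xc\Big)^{1/2}\Big(1+\frac Yc\Big)^{1/2}.$$
We choose $\sigma$ according to the size of $c$.

| Range | $\sigma$ | Bound for $B_c$ |
|---|---|---|
| $c\le X$ | $\eta$ | $N^{4\eta}\sqrt{XY}/c$ |
| $X<c\le Y$ | $1/4$ | $X^{1/4}Y^{3/4}/c$ |
| $Y<c\le N^{18}$ | $1/2-\eta$ | $N^{36\eta}\sqrt{XY}/c$ |

Since $X\le Y$, each bound is at most $N^{36\eta}X^{1/4}Y^{3/4}/c$.

For $c>N^{18}$ we use $S(m,n;c)\ll X^{1/2}c^{2/3}$, $J_{2k-1}(x)\ll x$ and $\sum|a_mb_n|\le\sqrt{XY}$. These give $B_c\ll N^5c^{-4/3}$, so such $c$ contribute $O(1/N)$ in total. Hence, after renaming $\eta$,
$$\sum_{Q\mid c}|B_c|\ll\frac{N^\eta X^{1/4}Y^{3/4}}Q\qquad\text{for }Q=N\text{ and }Q=N/p .$$
The lemma follows from (2) and (3), because $\theta\le2/p$. ∎

## 4. The two moments

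Let $\mathcal H$ be the abstract Hecke algebra. It has a real basis of symbols $\lambda(n)$, which multiply by the rule (1). Each newform $f$ gives a ring homomorphism $\mathcal H\to\mathbb R$, $T\mapsto T_f$, sending $\lambda(n)$ to $\lambda_f(n)$. Define linear functionals on $\mathcal H$ by
$$\Psi(\lambda(n))=\frac1{\sqrt n},\qquad\Phi_s(\lambda(n))=\frac{\tau(n)}{n^{1/2+s}},\qquad\Phi_0'=\frac{d}{ds}\Phi_s\Big|_{s=0}.$$
Fix $0<\delta<\frac12$.

**Lemma 2.** *Let $T=\sum_{m\le N^{1-2\delta}}t_m\lambda(m)/\sqrt m$. Then, with errors $O(N^{-\delta/5}\max|t_m|)$,*
$$\mathbb E[L_f(\tfrac12)T_f]\approx w\,\Psi(T),\qquad 
\mathbb E[L_f(\tfrac12)^2T_f]\approx w\rho\big((\log N+C)\Phi_0(T)+\Phi_0'(T)\big).$$
*Here $C$ depends only on $k$ and $p$, and $C=O(1)$.*

*Proof.* Put $X=N^{1-2\delta}$, $Y=N^{1+\delta/3}$ and $Z=N^{1+\delta/6}$. If $F$ is entire and decays rapidly in vertical strips, Cauchy's theorem gives
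$$F(0)=\frac1{2\pi i}\int_{(2)}\big(F(s)+F(-s)\big)\frac{ds}s .$$
Apply this to $F(s)=(Z/\sqrt N)^s\Lambda_f(s)$ and to $F(s)=\Lambda_f(s)^2$. By (1) we have $L_f(s)^2=(1-p^{-2s})\zeta(2s)\sum_n\tau(n)\lambda_f(n)n^{-s}$. We obtain the usual approximate functional equations
$$L_f(\tfrac12)=\sum_n\frac{\lambda_f(n)}{\sqrt n}\Big(V\Big(\frac nZ\Big)\pm V\Big(\frac{nZ}N\Big)\Big),\qquad 
L_f(\tfrac12)^2=\sum_n\frac{\tau(n)\lambda_f(n)}{\sqrt n}W\Big(\frac nN\Big),$$
where
$$V(x)=\frac1{2\pi i}\int_{(2)}\gamma(s)x^{-s}\frac{ds}s,\qquad 
W(x)=\frac2{2\pi i}\int_{(2)}\gamma(s)^2(1-p^{-1-2s})\zeta(1+2s)x^{-s}\frac{ds}s .$$

Moving the contours to the right gives $V(x),W(x)\ll_Ax^{-A}$ for every $A\ge2$. Moving them to $\Re s=-\frac12$, where $|1-p^{-1-2s}|\le2$, gives
$$V(x)=1+O(\sqrt x),\qquad W(x)=\rho\Big(\log\frac1x+C\Big)+O(\sqrt x).\tag{6}$$
Here $C=2\gamma'(0)+2\gamma_0+\frac{2\log p}{p-1}=O(1)$, where $\gamma_0$ is Euler's constant.

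By the rapid decay, deleting the terms $V(nZ/N)$ and all terms with $n>Y$ changes the two sums by $O(N^{-10})$. This is negligible, since $|T_f|\le N^2\max|t_m|$ and $\mathbb E[1]\ll1$ by Lemma 1.

Now apply Lemma 1 with
$$a_m=\frac{t_m}{\sqrt m},\qquad b_n=\frac{V(n/Z)}{\sqrt n}\quad\text{or}\quad b_n=\frac{\tau(n)W(n/N)}{\sqrt n}.$$
We have $\|a\|\|b\|\ll N^\eta\max|t_m|$ and $X^{1/4}Y^{3/4}=N^{1-\delta/4}$. So, up to the stated error, the two moments are
$$w\sum_{m\le X}\frac{t_m}mV\Big(\frac mZ\Big)\qquad\text{and}\qquad w\sum_{m\le X}\frac{t_m\tau(m)}mW\Big(\frac mN\Big).$$
Insert (6). Its main terms give the stated main terms. Its error terms contribute $O(N^\eta\sqrt{X/N}\max|t_m|)$, and $\sqrt{X/N}=N^{-\delta}$. ∎

## 5. The mollifier

From now on $r$ and $r'$ are squarefree, and still coprime to $p$. Let $R=N^{1/2-\delta}$, and define
$$\xi_r=\prod_{q\mid r}\frac{2-\sqrt q\,\lambda(q)}{q-1},\qquad M=\sum_{r\le R}\xi_r,\qquad G(t)=\sum_{r\le t}\frac1{\phi(r)},\qquad G=G(R).$$
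The factor $\xi_q$ is chosen so that $\Phi_0(\xi_q)=0$.

**Lemma 3.** *We have $\Psi(M)=\Phi_0(M^2)=G$ and*
$$\Phi_0'(M^2)=\sum_{r\le R}\frac1{\phi(r)}\Big(4\log r+\sum_{q\mid r}\frac{2\log q}{q-1}\Big).$$

*Proof.* For coprime $m,n$ we have $\lambda(m)\lambda(n)=\lambda(mn)$. Hence $\Psi$ and $\Phi_s$ are multiplicative on products whose factors involve different primes. Since $\Psi(\xi_q)=1/(q-1)$, we get $\Psi(\xi_r)=1/\phi(r)$ and $\Psi(M)=G$.

Next we compute Taylor expansions at $s=0$ modulo $s^2$. Using $\lambda(q)^2=1+\lambda(q^2)$, we find
$$\Phi_s(\xi_q)=\frac{2-2q^{-s}}{q-1}\equiv\frac{2s\log q}{q-1},$$
$$\Phi_s(\xi_q^2)=\frac{q+4-8q^{-s}+3q^{-2s}}{(q-1)^2}\equiv\frac1{q-1}\Big(1+\frac{2s\log q}{q-1}\Big).$$
In $\Phi_s(\xi_r\xi_{r'})$, each prime dividing exactly one of $r,r'$ therefore contributes a factor divisible by $s$. Modulo $s^2$, only two kinds of pairs survive in $\Phi_s(M^2)=\sum_{r,r'\le R}\Phi_s(\xi_r\xi_{r'})$:

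- the pair $(r,r)$ contributes $\dfrac1{\phi(r)}\Big(1+s\displaystyle\sum_{q\mid r}\frac{2\log q}{q-1}\Big)$;
- for each $q\mid r$, the pairs $(r,r/q)$ and $(r/q,r)$ each contribute $\dfrac{2s\log q}{\phi(r)}$.

Sum these contributions, using $\sum_{q\mid r}\log q=\log r$. ∎

## 6. Proof of the theorem

**Step 1: applying Lemma 2.** Expanding the products and using (1), we have
$$M=\sum_{l\le R}x_l\frac{\lambda(l)}{\sqrt l},\qquad M^2=\sum_{m\le R^2}t_m\frac{\lambda(m)}{\sqrt m},$$
where
$$x_l=\mu(l)\sum_{r\le R,\ l\mid r}\frac{l\,\tau(r/l)}{\phi(r)},\qquad t_m=\sum_{d\le R}\frac1d\sum_{m_1m_2=m}x_{dm_1}x_{dm_2}.$$
Since $r/\phi(r)\le\tau(r)$, the divisor bound gives $x_l,t_m\ll N^\eta$. Also $R^2=N^{1-2\delta}$. So Lemma 2 applies to $T=M$ and to $T=M^2$, with errors $o(1)$.

The sum $\sum_{q\mid r}\frac{\log q}{q-1}$ is at most the number of primes dividing $r$, which is $o(\log N)$ uniformly for $r\le R$. Lemmas 2 and 3 therefore give
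$$\mathbb E[L_f(\tfrac12)M_f]=wG+o(1),\tag{7}$$
$$\mathbb E[L_f(\tfrac12)^2M_f^2]=w\rho\Big((1+o(1))\,G\log N+4\sum_{r\le R}\frac{\log r}{\phi(r)}\Big).\tag{8}$$

**Step 2: bounding the second moment.** We use an inequality familiar from Selberg's sieve. The number $1/(\rho\,\phi(r))$ equals $\sum1/j$, taken over the positive integers $j$ whose prime factors other than $p$ are exactly those of $r$. Every $j\le t$ occurs for some $r\le t$. Hence
$$G(t)\ge\rho\sum_{j\le t}\frac1j\ge\rho\log t\qquad(t\ge1).\tag{9}$$
By partial summation and (9),
$$\sum_{r\le R}\frac{\log r}{\phi(r)}=G\log R-\int_1^RG(t)\frac{dt}t\le G\log R-\frac\rho2\log^2R\le\frac{G^2}{2\rho}.$$
The last step is just $(G-\rho\log R)^2\ge0$. Also $\rho\le G/\log R$ by (9). Substituting both bounds in (8), we get
$$\mathbb E[L_f(\tfrac12)^2M_f^2]\le wG^2\Big(\frac{\log N}{\log R}+2+o(1)\Big).\tag{10}$$

**Step 3: Cauchy–Schwarz.** The numbers $L_f(\frac12)$ and $M_f$ are real, and $wG\ge\frac13$. By (7) and (10),
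$$\mathbb E\big[\mathbf 1_{L_f(1/2)\ne0}\big]\ \ge\ \frac{\mathbb E[L_f(\frac12)M_f]^2}{\mathbb E[L_f(\frac12)^2M_f^2]}\ \ge\ \frac{w}{(\frac12-\delta)^{-1}+2}-o(1).$$
The $o(1)$ is uniform in $p$ and $\nu$. Taking $\delta$ small in terms of $\varepsilon$, and then $N$ large, proves the theorem. ∎

## Appendix. Proof of Rouymi's identity (3)

Divide the Petersson product by the index of the group. It is then independent of the level, and for $\alpha\in GL_2^+(\mathbb Q)$ the slash operator $g\mapsto g|\alpha$, normalised by the factor $(\det\alpha)^k$, is unitary.

Fix $m,n$ coprime to $p$. For a space $\mathcal U$ of cusp forms, put $K(\mathcal U)=\sum_g\overline{a_g(m)}a_g(n)$, summed over an orthonormal basis. Let $\mathcal S=\mathcal S(N/p)$ and $\mathcal S'=\{g(pz):g\in\mathcal S\}$. The old space of level $N$ is $\mathcal S+\mathcal S'$. Since $\Gamma_0(N)$ has index $p$ in $\Gamma_0(N/p)$, identity (3) is equivalent to
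$$K(\mathcal S+\mathcal S')=\kappa^{-1}K(\mathcal S),\qquad\kappa=\frac1{p\theta}=\begin{cases}1,&\nu\ge3,\\1-p^{-2},&\nu=2.\end{cases}\tag{11}$$

Let $Pg(z)=\frac1p\sum_{j\bmod p}g(z+j/p)=(U_pg)(pz)$. On cusp forms of period 1, this is the orthogonal projection that keeps the coefficients with index divisible by $p$. Since $U_p$ preserves $\mathcal S$, we have $P\mathcal S\subset\mathcal S'$. Thus $\mathcal S+\mathcal S'$ is the orthogonal sum of $(1-P)\mathcal S$ and $\mathcal S'$. Clearly $K(\mathcal S')=0$.

*Claim.* There is an orthogonal projection $\Pi$ of $\mathcal S$ such that $\|(1-P)g\|^2=\kappa\|\Pi g\|^2$ for all $g\in\mathcal S$.

Granting the claim, $\kappa^{-1/2}(1-P)$ kills $\ker\Pi$ and maps an orthonormal basis of $\Pi\mathcal S$ to one of $(1-P)\mathcal S$. Since $1-P$ does not change the $m$-th and $n$-th coefficients, (11) follows.

If $\nu\ge3$, then $U_p$ maps $\mathcal S(N/p)$ into $\mathcal S(N/p^2)$ [AL]. So $P\mathcal S\subset\mathcal S$, and the claim holds with $\Pi=1-P$.

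If $\nu=2$, put $h=g\big|\left(\begin{smallmatrix}0&-1\\p&0\end{smallmatrix}\right)$. The map $g\mapsto h$ is a unitary involution of $\mathcal S=\mathcal S(p)$. The orthogonal projection $A:\mathcal S(p)\to\mathcal S(1)$ is the average over the $p+1$ coset representatives $I$ and $\left(\begin{smallmatrix}0&-1\\1&j\end{smallmatrix}\right)$, $j \bmod p$. Hence
$$pAh-(1-A)h=(p+1)Ah-h=\sum_{j\bmod p}g\Big|\begin{pmatrix}1&j\\0&p\end{pmatrix}=p\,(Pg)\Big|\begin{pmatrix}1&0\\0&p\end{pmatrix}.$$
Taking norms gives $\|Pg\|^2=\|Ah\|^2+p^{-2}\|(1-A)h\|^2$. Subtracting this from $\|g\|^2=\|h\|^2$ gives
$$\|(1-P)g\|^2=(1-p^{-2})\|(1-A)h\|^2 .$$
This is the claim, with $\Pi$ the conjugate of $1-A$ by $g\mapsto h$. ∎
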